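\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\DD}{\mathscr{D}}

\begin{document}

\title[Polynomial growth without three circles]{Harmonic functions with polynomial growth without three circles theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G. Xu proved that a manifold with nonnegative Ricci curvature carries a nonconstant harmonic function with polynomial growth if its tangent cone at infinity is a unique metric cone with a suitable conic measure. We give a short proof, which covers the collapsed case and the full range of growth orders. If there were no such function, one rescaling would give a pointwise decay estimate for harmonic functions on large balls, and a homogeneous harmonic function on the cone violates that estimate. The same rescaling also proves Xu's bound on the frequency.
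\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M^n,g)$ be a complete noncompact manifold with $Rc\geq 0$. By Yau's theorem \cite{Yau} of 1975, it has no nonconstant positive harmonic function. This led to the study of the spaces
\[
\HH_d(M)=\{u \mid \Delta u=0 \text{ on } M,\ |u|\leq K(1+\rho)^d \text{ for some } K>0\},
\]
where $\rho$ is the distance from a fixed point $p$. Colding and Minicozzi \cite{CM1} showed that these spaces are finite dimensional. They may consist of the constants alone for every $d$: by Sormani \cite{So}, this happens when $M$ has linear volume growth and does not split.

The first general existence result is due to Ding \cite{Di2}, who assumed maximal volume growth and a unique tangent cone at infinity. Xu proved the following theorem, which also allows collapsing. Conic measures and the degree spectrum $\DD(M)$ are recalled in Section \ref{sec 2}, and we write
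\[
\alpha_*=\inf\{\alpha \mid \alpha\in\DD(M),\ \alpha\neq0\}.
\]

\begin{theorem}[{\cite[Theorem 1.7]{Xu}}]\label{thm main}
Let $(M^n,g)$ be complete with $Rc\geq0$. Suppose that it has only one tangent cone at infinity with renormalized limit measure, that this is a metric cone $C(X)$ with a conic measure of power $\kappa\geq2$, and that $\mathcal H^1(X)>0$. Then $\alpha_*<\infty$, and $\dim\HH_d(M)\geq2$ for every $d>\alpha_*$.
\end{theorem}

Huang \cite{Hu1,Hu3} later refined this to a count of dimensions. The existence proofs in \cite{Di2,Xu,Hu1}, which are all those known to us, follow one plan (see the introduction of \cite{Hu3}). A harmonic function is transplanted from the cone to large balls of $M$, and its doubling ratio is estimated near the outer radius. A three circles theorem then carries this estimate inward, one scale at a time. Since the step is repeated indefinitely, it must not lose any constant.

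Our purpose is to give a simpler proof. Take $d>\alpha_*$ outside $\DD(M)$, and suppose that $\HH_d(M)$ contains only constants. We claim that harmonic functions on the ball $B(R)$ with $u(p)=0$ satisfy
\[
|u|\leq C\Big(\frac{1+\rho}{R}\Big)^d\sup_{B(R)}|u| .
\]
If not, rescale at a point where $|u|/(1+\rho)^d$ is almost largest. The limit is either a nonconstant element of $\HH_d(M)$, or a nonzero harmonic function on a tangent cone with $|v|\leq r^d$. The first is excluded by assumption, and the second by Euler's differential equation. The estimate then passes to the cone, where it fails for a homogeneous harmonic function of degree $\alpha\in(0,d)$.

\begin{remark}
Because the constant $C$ is arbitrary, all scales are treated at once. This removes the three circles theorem with its algebraic lemma, the initial doubling estimate, and the induction (Theorem 3.2, Lemmas 3.1 and 4.4, and the proof of Theorem 4.3 in \cite{Xu}). Also, a pointwise bound survives weak limits. So weak $L^2$ convergence suffices in the transplantation, and the Dirichlet principle replaces the boundary barriers of \cite[Lemma 4.1]{Xu}. We neither use nor reprove the three circles theorems.
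\end{remark}

Deducing an estimate from a Liouville theorem by rescaling is the method of Simon \cite{Si}. Its form with a weighted supremum norm and a weight avoiding the indicial roots is familiar from gluing constructions, see Mazzeo and Pacard \cite{MP}. The transplantation goes back to \cite{Di2,Xu}, and our proof of it is a weak version of the harmonic replacement argument of Ambrosio and Honda \cite{AH}. What we add is to use the negation of the desired conclusion as the Liouville theorem on $M$.

The other application of three circles theorems in \cite{Xu} concerns the frequency $\mathscr F_u$, and it yields to the same rescaling.

\begin{theorem}[{\cite[Theorem 1.11]{Xu}}]\label{thm freq}
Let $(M^n,g)$, $n\geq3$, be complete with $Rc\geq0$, maximal volume growth and a unique tangent cone at infinity. Then $\sup_{r>0}\mathscr F_u(r)<\infty$ for every nonconstant $u\in\HH_d(M)$.
\end{theorem}

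Colding and Minicozzi \cite{CM3} conjectured this without the uniqueness assumption. A recent preprint of Kalaj and Mitrovi\'c \cite{KM} gives a counterexample in that generality.

Section \ref{sec 2} lists the general facts that we use. Section \ref{sec 3} proves the decay estimate, and Section \ref{sec 4} proves Theorem \ref{thm main}. Section \ref{sec 5}, which is not needed for existence, proves Theorem \ref{thm freq}. We obtain both theorems in the more general forms of \cite[Theorems 4.3 and 5.5]{Xu}, where the tangent cone need not be unique.

\section{Background and notations}\label{sec 2}

Throughout, $(M^n,g)$ is complete and noncompact with $Rc\geq0$, $\mu$ is its volume measure, and $B(R)=\{\rho<R\}$. We use the gradient estimate of Cheng and Yau \cite{CY}, and the mean value and Poincar\'e inequalities of Li and Schoen \cite{LS}. With $C=C(n)$, they read
\begin{align}
\sup_{B(R)}|\nabla u|&\leq \frac CR\sup_{B(2R)}|u| &&\text{if } \Delta u=0 \text{ on } B(2R),\label{grad}\\
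\sup_{B(R)}h&\leq \frac{C}{\mu(B(2R))}\int_{B(2R)}h\,d\mu &&\text{if } h\geq0,\ \Delta h\geq0 \text{ on } B(2R),\label{mean}\\
\int w^2\,d\mu&\leq CR^2\int|\nabla w|^2\,d\mu &&\text{if } w\in H^1_0(B(R)).\label{poin}
\end{align}

Given $r_i\to\infty$, put
\[
\nu_i=\frac{\mu}{\mu(B(r_i))},\qquad M_i=(M,r_i^{-2}g,p,\nu_i),\qquad \rho_i=\frac{\rho}{r_i},\qquad B_i(s)=\{\rho_i<s\}.
\]
A subsequence of $M_i$ converges in the pointed measured Gromov--Hausdorff sense to a space $(M_\infty,p_\infty,\nu)$, called a \textbf{tangent cone at infinity with renormalized limit measure} \cite{CC1}. Its balls about $p_\infty$ are written $B_\infty(s)$.

The Cheeger energy $\E(f)=\int|\nabla f|^2d\nu$ on $M_\infty$ is a quadratic form with domain $H^1$, and $H^1_{loc}$ embeds compactly in $L^2_{loc}$ \cite{Ch,CC3}. We set $\E=\infty$ on $L^2\setminus H^1$, and write $\E_i$ for the energy on $M_i$. A function $v\in H^1_{loc}$ is \textbf{harmonic} if $\E(v,f)=0$ for all compactly supported Lipschitz $f$, or equivalently for all compactly supported $f\in H^1$.

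Realize the convergence $M_i\to M_\infty$ inside one proper metric space $Y$. We write $f_i\rightharpoonup f$ if $\|f_i\|_{L^2(\nu_i)}$ is bounded and $\int\psi f_i\,d\nu_i\to\int\psi f\,d\nu$ for all $\psi\in C_c(Y)$. Every sequence bounded in $L^2$ has a subsequence converging in this sense. We need two standard stability facts.

\begin{enumerate}
\item[(A)] Let $v_i$ be harmonic on $B_i(L_i)$, where $L_i\to\infty$, and suppose that $\limsup_i\sup_{B_i(L)}|v_i|<\infty$ for each $L$. Then a subsequence converges locally uniformly to a harmonic function on $M_\infty$.
\item[(B)] If $f_i\rightharpoonup f$, then $\E(f)\leq\liminf\E_i(f_i)$. For each $f\in H^1(M_\infty)$ there are $f_i\in H^1(M_i)$ with $f_i\rightharpoonup f$ and $\E_i(f_i)\to\E(f)$.
\end{enumerate}

In (A), convergence follows from \eqref{grad} and the Arzel\`a--Ascoli theorem, and the limit is harmonic by \cite{Di1,Ho} or \cite[Theorem 4.4]{AH}. Fact (B) is part of the Mosco convergence of energies \cite{GMS}, see also \cite[Theorem 2.5]{AH}. Everything so far holds for every $M$, whether or not it has nonconstant harmonic functions with polynomial growth.

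\begin{definition}
A measure $\nu$ on a metric cone $C(X)$ is \textbf{conic of power $\kappa$} if $d\nu=r^{\kappa-1}dr\,dm$ for a measure $m$ on $X$ (denoted $\nu_{-1}$ in \cite{Xu}). We call $M$ \textbf{conic at infinity} if every $(M_\infty,p_\infty,\nu)$ is a metric cone $C(X)$ with vertex $p_\infty$ and $\mathcal H^1(X)>0$, and $\nu$ is conic of some power $\kappa\geq2$.
\end{definition}

On such a cone $X$ is compact, and $m$ is finite with full support. By \cite[Section 3.2]{GH}, functions in $H^1_{loc}$ satisfy the polar formula
\begin{equation}\label{polar}
|\nabla f|^2=(\partial_rf)^2+r^{-2}|\nabla_Xf|^2\qquad\nu\text{-a.e.}
\end{equation}
Moreover, an $L^2$ function with compact support away from the vertex lies in $H^1$ exactly when almost all its radial and angular slices are Sobolev and the right side of \eqref{polar} is integrable. (Since $C(X)$ is geodesic, points of $X$ at distance less than $\pi$ are joined by geodesics of $X$. So \cite{GH} applies to each component of $X$ with its length metric.)

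For a fixed nonzero $\eta\in C_c^\infty(0,\infty)$, the map $\varphi\mapsto\eta(r)\varphi$ and \eqref{polar} show that the energy of $(X,m)$ is also quadratic, and that $H^1(X)$ embeds compactly in $L^2(X)$. The latter space is infinite dimensional, because $X$ is infinite. Hence it has an orthonormal basis $\{\varphi_j\}$ with
\[
-\Delta_X\varphi_j=\lambda_j\varphi_j,\qquad \lambda_j=\alpha_j(\alpha_j+\kappa-2),\qquad 0\leq\alpha_j\to\infty .
\]
The \textbf{degree spectrum} $\DD(M)$ is the set of all $\alpha_j$ arising from all $(M_\infty,p_\infty,\nu)$. In particular $\alpha_*<\infty$.

\section{A decay estimate for harmonic functions}\label{sec 3}

We begin with the usual separation of variables (compare \cite[Section 3]{Hu2}), applied to one mode at a time.

\begin{lemma}\label{lem cone}
Let $M$ be conic at infinity, and let $(C(X),\nu)$ be one of its tangent cones at infinity.
\begin{enumerate}
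\item If $\alpha_j>0$, then $r^{\alpha_j}\varphi_j$ is harmonic on $C(X)$.
\item If $0<d\notin\DD(M)$, and $v$ is harmonic with $|v|\leq r^d$ on all of $C(X)$, then $v=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $j$, drop it from the notation, and set $\hat f(r)=\int_Xf(r,\cdot)\varphi\,dm$. If $a(r)\varphi$ and $f$ lie in $H^1_{loc}$ and one of them has compact support, then \eqref{polar} gives
\begin{equation}\label{mode}
\E(a\varphi,f)=\int_0^\infty\big(a'\hat f'+\lambda r^{-2}a\hat f\big)\,r^{\kappa-1}dr .
\end{equation}

(1) The energy of $(r^\alpha-\epsilon)_+\varphi$ on $B_\infty(L)$ is at most $(\alpha^2+\lambda)\int_0^Lr^{2\alpha+\kappa-3}dr<\infty$. Letting $\epsilon\to0$, we get $r^\alpha\varphi\in H^1_{loc}$. For $a=r^\alpha$ and $f$ Lipschitz with compact support, the integrand in \eqref{mode} is $(\alpha r^{\alpha+\kappa-2}\hat f)'$. Its integral vanishes, since $\alpha+\kappa-2>0$.

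(2) Taking $f=v$ and $a\in C_c^\infty(0,\infty)$ in \eqref{mode}, we obtain Euler's equation $(r^{\kappa-1}\hat v')'=\lambda r^{\kappa-3}\hat v$. Thus
\[
\hat v=c_1r^\alpha+c_2r^{2-\kappa-\alpha},
\]
with $\log r$ as the second solution if $\kappa=2$ and $\alpha=0$. We know that $|\hat v|\leq Cr^d$ on $(0,\infty)$. The second solution is unbounded near $0$, so $c_2=0$. Since $\alpha\neq d$, the function $r^{\alpha-d}$ is unbounded on $(0,\infty)$, so $c_1=0$. This holds for every $j$, hence $v=0$.
\end{proof}

\begin{theorem}\label{thm decay}
Let $M$ be conic at infinity and $0<d\notin\DD(M)$. Suppose that $\HH_d(M)$ contains only constants. Then there is a constant $C$ such that, for every $R>0$ and every bounded harmonic function $u$ on $B(R)$ with $u(p)=0$,
\begin{equation}\label{decay}
|u|\leq C\Big(\frac{1+\rho}{R}\Big)^d\sup_{B(R)}|u|\qquad\text{on }B(R).
\end{equation}
\end{theorem}

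\begin{proof}
Suppose that \eqref{decay} fails for $C=i$, $i=1,2,\dots$. After normalizing, we have harmonic functions $u_i$ on $B(R_i)$ with
\[
u_i(p)=0,\qquad \sup_{B(R_i)}\frac{|u_i|}{(1+\rho)^d}=1,\qquad \sup_{B(R_i)}|u_i|\leq\frac{R_i^d}{i}.
\]
Choose $x_i\in B(R_i)$ with $|u_i(x_i)|\geq\frac12r_i^d$, where $r_i=1+\rho(x_i)$. Then $\frac12r_i^d\leq R_i^d/i$, so $R_i\geq R_i/r_i\to\infty$. Passing to a subsequence, we are in one of two cases.

If $r_i$ is bounded, then by \eqref{grad} we may assume that $x_i\to x\in M$, and that $u_i$ converges locally uniformly to some $u\in\HH_d(M)$. We have $u(p)=0$ and $|u(x)|\geq\frac12$, contrary to the hypothesis.

If $r_i\to\infty$, consider $v_i=r_i^{-d}u_i$ on $M_i$. These harmonic functions satisfy
\[
|v_i|\leq(r_i^{-1}+\rho_i)^d\ \text{ on }B_i(R_i/r_i),\qquad |v_i(x_i)|\geq\tfrac12,\qquad \rho_i(x_i)\leq1 .
\]
By (A), a subsequence converges to a nonzero harmonic function $v$ on a tangent cone at infinity, with $|v|\leq r^d$. This contradicts Lemma \ref{lem cone}(2).
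\end{proof}

\section{Existence of harmonic functions with polynomial growth}\label{sec 4}

The next lemma lets us pass \eqref{decay} to the cone.

\begin{lemma}\label{lem approx}
Let $M_i\to M_\infty$, and let $v$ be harmonic on $M_\infty$. Along a subsequence there are $u_i\in H^1(M_i)$, harmonic on $B_i(2)$, such that $u_i\rightharpoonup f$ with $f=v$ on $B_\infty(3)$.
\end{lemma}

\begin{proof}
Multiply $v$ by a Lipschitz cutoff to get $f\in H^1$ with $f=v$ on $B_\infty(3)$. By (B), choose $f_i\rightharpoonup f$ with $\E_i(f_i)\to\E(f)$. Let $u_i=f_i-w_i$ minimize the energy over $w_i\in H_0^1(B_i(2))$. Then $u_i$ is harmonic on $B_i(2)$, and
\[
\E_i(w_i)+\E_i(u_i)=\E_i(f_i).
\]
By \eqref{poin}, $w_i$ is bounded in $L^2$. So $w_i\rightharpoonup w$ along a subsequence, where $w$ is supported in $\overline{B_\infty(2)}$, and $w\in H^1$ by (B). Since $v$ is harmonic, $\E(f,w)=\E(v,w)=0$. Applying (B) to $u_i\rightharpoonup f-w$, we find
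\[
\limsup_{i\to\infty}\E_i(w_i)\leq\E(f)-\E(f-w)=-\E(w)\leq0 .
\]
Hence $\|w_i\|_{L^2(\nu_i)}\to0$ by \eqref{poin}, and $u_i\rightharpoonup f$.
\end{proof}

\begin{theorem}\label{thm general}
If $M$ is conic at infinity and $\alpha_*<d\notin\DD(M)$, then $\dim\HH_d(M)\geq2$.
\end{theorem}

\begin{proof}
Suppose that $\HH_d(M)$ contains only constants. Since $\alpha_*<d$, Lemma \ref{lem cone}(1) provides a limit $M_i\to C(X)$ and a harmonic function $v=r^\alpha\varphi$ on it with $0<\alpha<d$. Here $\int_X\varphi^2dm=1$, and $\int_X\varphi\,dm=0$ because the eigenvalue is positive.

Take $u_i$ from Lemma \ref{lem approx}. They are bounded in $L^2(\nu_i)$, so \eqref{mean} with $h=u_i^2$ bounds them uniformly on $B_i(1)=B(r_i)$. We may assume that $u_i(p)\to c$. Theorem \ref{thm decay} with $R=r_i$ gives
\[
|u_i-u_i(p)|\leq C(r_i^{-1}+\rho_i)^d\qquad\text{on }B_i(1),
\]
with $C$ independent of $i$. Test against nonnegative $\psi\in C_c(Y)$ supported in the open unit ball about $p_\infty$, and let $i\to\infty$. We obtain $|v-c|\leq Cr^d$ almost everywhere on $B_\infty(1)$. Therefore
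\[
r^\alpha=\int_X\big(v(r,\cdot)-c\big)\varphi\,dm\leq C\,m(X)^{1/2}\,r^d\qquad\text{for a.e. }r\in(0,1).
\]
As $\alpha<d$, this is false for small $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
By uniqueness, $\DD(M)$ is the set of values of a single sequence $\alpha_j\to\infty$. So $\alpha_*<\infty$, and for any $d>\alpha_*$ there is $d'\in(\alpha_*,d)\setminus\DD(M)$. Theorem \ref{thm general} gives $\dim\HH_d(M)\geq\dim\HH_{d'}(M)\geq2$.
\end{proof}

\section{The bound on the frequency function}\label{sec 5}

For a harmonic function $u$ on $M$, put $S(t)=\sup_{B(t)}|u-u(p)|$. Integral versions of the following doubling estimate were proved with three circles theorems in \cite{Xu,Hu3}.

\begin{lemma}\label{lem doubling}
Let $M$ be conic at infinity, let $u\in\HH_{d_0}(M)$ be nonconstant, and suppose that $0<d_0<d\notin\DD(M)$. Then $\sup_{t>0}S(2t)/S(t)<\infty$.
\end{lemma}

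\begin{proof}
We may assume that $u(p)=0$. By unique continuation \cite{Ar}, $u$ vanishes at $p$ to a finite order $k$. So $S$ is positive, and comparable to $t^k$ for small $t$. If the lemma fails, there are therefore $t_i\to\infty$ with $S(2t_i)/S(t_i)\to\infty$.

The function $|u|/\rho^d$ tends to $0$ at infinity, so it attains its maximum $K_i>0$ over $\{\rho\geq t_i\}$ at a point $x_i$. Put $r_i=\rho(x_i)\geq t_i$. Then
\[
|u|\leq S(t_i)+K_i\rho^d\qquad\text{on }M.
\]
In particular $S(2t_i)\leq S(t_i)+2^dK_ir_i^d$, which forces $\epsilon_i:=S(t_i)/(K_ir_i^d)\to0$. The functions $v_i=u/(K_ir_i^d)$ on $M_i$ satisfy $|v_i|\leq\epsilon_i+\rho_i^d$ and $|v_i(x_i)|=\rho_i(x_i)=1$. By (A), this contradicts Lemma \ref{lem cone}(2).
\end{proof}

Now let $n\geq3$, and let $M$ have maximal volume growth, that is, $\mu(B(r))\geq V_Mr^n$ for all $r$, with $V_M>0$. Then $M$ is conic at infinity with $\kappa=n$ \cite{CC,CC1}. Let $b^{2-n}$ be a fixed positive multiple of the minimal positive Green's function with pole $p$. By \cite{LY}, $A^{-1}\rho\leq b\leq A\rho$ for some $A\geq1$. The frequency of Colding and Minicozzi \cite{CM2} is $\mathscr F_u=D/I$, where
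\[
I(r)=r^{1-n}\int_{b=r}u^2|\nabla b|,\qquad D(r)=r^{2-n}\int_{b\leq r}|\nabla u|^2 .
\]
These satisfy $I'(r)=2D(r)/r$, see \cite[Section 2]{CM2}.

\begin{theorem}\label{thm general freq}
Let $M$ have maximal volume growth and $n\geq3$, and let $u\in\HH_d(M)$ be nonconstant. If some number larger than $d$ lies outside $\DD(M)$, then $\sup_{r>0}\mathscr F_u(r)<\infty$.
\end{theorem}

\begin{proof}
The positive constants $c,C$ below are independent of $r$. By \eqref{grad} and Bishop's volume bound, $D(r)\leq CS(2Ar)^2$. By Bochner's formula $|\nabla u|^2$ is subharmonic, so \eqref{mean} and the lower volume bound give
\begin{align*}
I(r)\geq2\int_{r/2}^r\frac{D(s)}s\,ds&\geq c\,r^{2-n}\int_{B(\frac r{2A})}|\nabla u|^2\\
&\geq c\,r^2\sup_{B(\frac r{4A})}|\nabla u|^2\geq c\,S\Big(\frac r{4A}\Big)^2 .
\end{align*}
Thus $\mathscr F_u(r)\leq CS(2Ar)^2/S(\frac{r}{4A})^2$, which is bounded by Lemma \ref{lem doubling}.
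\end{proof}

\begin{proof}[Proof of Theorem \ref{thm freq}]
The renormalized limit measure is the normalized Hausdorff measure \cite[Theorem 5.9]{CC1}, so it is unique together with the cone. Hence $\DD(M)$ is countable, and Theorem \ref{thm general freq} applies.
\end{proof}

\end{document}
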